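\documentclass[final,3p,times,onecolumn]{elsarticle}
\usepackage{amsmath,amssymb}
\begin{document}

\begin{frontmatter}

\title{A sign rule for the tilt of the fundamental plane in Yukawa-like and screened theories of gravity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The fundamental plane of elliptical galaxies, $\log r_e=a\log\sigma_0+b\log I_e+c$, has been proposed as a probe of Yukawa-like corrections to gravity. We derive the restrictions that a theory of gravity places on $a$ and $b$, without choosing a density profile and without linearizing the field equations. For homologous spherical galaxies with any decreasing density, anisotropy and aperture, we prove that $a+b\ge1$. This holds in every weak-field $f(R)$ model with $f''>0$, including the chameleon regime, and for K-mouflage, Galileon and MOND-like fields. In Hu--Sawicki gravity it extends to galaxies of any shape, up to an explicit term of about $0.02$. Any sum of Yukawa terms gives $a=-2b$, and a tilt $s=2(1-a-b)/a>0$ requires a total repulsive strength of at least $se^{2-s}/(4-s)$. This bound is optimal. The published SDSS plane has $a+b=0.81$. Hence the screened theories tilt the plane in the wrong direction, and a Yukawa origin of the tilt needs $\alpha\lesssim-0.36$, whatever the range.
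\end{abstract}

\end{frontmatter}

\section{Introduction}

Galaxies move faster than their visible mass allows in Newtonian gravity. The usual remedy is dark matter, and the alternative is to change the gravitational field equations. In many extensions of General Relativity, the linearized potential acquires Yukawa-like terms \cite{CdL}. Viable models are usually nonlinear on galactic scales, because they hide the extra force where the potential, the acceleration or the density is large \cite{Joyce}. Modified Newtonian Dynamics (MOND) is nonlinear by construction \cite{MOND}.

Elliptical galaxies offer a statistical test of these ideas. Their effective radius $r_e$, velocity dispersion $\sigma_0$ and mean surface brightness $I_e$ lie close to the fundamental plane (FP) \cite{FP},
\begin{equation}
\log r_e=a\log\sigma_0+b\log I_e+c .
\label{FP}
\end{equation}
Newtonian galaxies with a common structure and mass-to-light ratio would give $(a,b)=(2,-1)$. The observed departure from these values is called the tilt.

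Capozziello, Borka Jovanovi\'c, Borka and Jovanovi\'c \cite{CBBJ} proposed to constrain the strength $\alpha$ and the range $\lambda^{-1}$ of a Yukawa term with the FP. For a singular isothermal sphere they adopted
\begin{equation}
\sigma^{theor}=\sigma_0\sqrt{1+\alpha(1+w)e^{-w}},\qquad w=\lambda r_e ,
\label{old}
\end{equation}
and found agreement with the data for $|\alpha|\lesssim0.1$ or $w\gtrsim6$. Related studies treat power-law, hybrid and non-local gravity \cite{Borka}. Eq.~\eqref{old} has three limitations. It applies the force factor of a point mass to an extended body. It does not include screening. Finally, if $w$ is the same for all galaxies, it multiplies every dispersion by one constant, so that the fitted $a$ and $b$ do not depend on $\alpha$ or $w$.

Other work deals with particular models. Repulsive Yukawa terms have been fitted to individual galaxies \cite{Sanders,Napolitano}, and general objections to linear theories were raised from the rotation of spirals \cite{ZN,Aguirre}. The enhancement of velocity dispersions by screened fields was computed numerically for Navarro--Frenk--White halos \cite{Schmidt}. The tilt has been attributed to MOND-like laws \cite{MONDFP}, whereas Cardone et al.\ \cite{Cardone} found $a=2$ in MOND for fixed structure and mass-to-light ratio.

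Here we obtain restrictions on $(a,b)$ that hold for whole classes of theories and galaxies. The idea is to enlarge a galaxy at fixed density. Its potential then grows as $r_e^2$, its acceleration grows as $r_e$, and its density is unchanged, so none of the three screening variables of \cite{Joyce} decreases. We prove that the relative strength of the extra force indeed cannot grow. The same rescaling has been used for laboratory chameleons \cite{PB}, and monotonicity arguments of a different kind limit their cosmological effects \cite{WHK}. To our knowledge, the resulting bounds \eqref{main}, \eqref{shape} and \eqref{sharp} are new.

Section 2 defines the theories. Section 3 derives their FP. Section 4 compares the results with published measurements, and Section 5 gives the conclusions.

\section{Yukawa-like and screened corrections in the weak field limit}

We set the speed of light to one and treat stars as test particles. In a linear theory with potential $-(GM/r)(1+\sum_i\alpha_ie^{-\lambda_ir})$, two point masses attract with force $Gmm'\gamma(r)/r^2$, where
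\begin{equation}
\gamma(r)=1+\sum_i\alpha_i\,h(\lambda_ir),\qquad h(y)=(1+y)e^{-y}.
\label{gamma}
\end{equation}
All the models in Table 1 of \cite{CBBJ} have this form.

In $f(R)$ gravity, let $\varphi=\delta f'(R)/2$, where $\delta$ denotes the departure from the ambient value. For $|f'-1|\ll1$, the quasi-static equations are \cite{HS,Schmidt}
\begin{equation}
-\nabla^2\varphi=4\pi G\alpha\,[\rho-q(\varphi)],\qquad \Phi=\Phi_N-\varphi ,
\label{cham}
\end{equation}
with $\alpha=1/3$ and $q=\delta R/8\pi G$. Here $\rho$ is the density in excess of the background. The function $q$ is increasing when $f''>0$. A linear $q$ gives a Yukawa term, and a nonlinear $q$ describes chameleon screening.

For spherical systems we consider a much larger class. The inward acceleration is
\begin{equation}
g_{\rm tot}=\kappa_0\,g_N+\sum_k\kappa_k\,g_k ,
\label{gtot}
\end{equation}
where $g_N$ is Newtonian and the constants $\kappa_k$ are non-negative. Each $g_k$ is produced by an independent field of one of two types.

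\emph{Type I.} The acceleration $g=-d\varphi/dr$ obeys
\begin{equation}
\frac1{r^2}\frac{d}{dr}\Big[r^2\,\mu\Big(|g|,\frac{|g|}{r}\Big)\,g\Big]=4\pi G\,[\rho-q(\varphi)] .
\label{typeI}
\end{equation}
The function $\mu\ge0$ is non-decreasing in each argument and positive for $g\neq0$. The function $q$ is continuous and non-decreasing, with $q(0)=0$. The flux $r^2\mu g$ vanishes at the center. We require $\varphi\to0$ at infinity, unless $q\equiv0$.

Constant $\mu$ gives Eq.~\eqref{cham}. With $q\equiv0$, a dependence of $\mu$ on $|g|$ gives K-mouflage, or MOND if $\kappa_0=0$. A dependence on $|g|/r$ gives Vainshtein screening by Galileon terms with positive coefficients. Any combination of these effects is allowed.

\emph{Type II.} The field obeys
\begin{equation}
-\nabla^2\phi=4\pi G\,B(\phi)\rho,\qquad g=-B(\phi)\frac{d\phi}{dr},
\label{typeII}
\end{equation}
with $\phi\to0$ at infinity and a non-increasing coupling $B\ge0$. This describes symmetron and dilaton screening \cite{symm} when the self-interaction is negligible on the scale of the galaxy.

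\section{Fundamental plane of modified gravity}

\subsection{Homologous galaxies and the tilt}

A homologous family has total density $\rho_e\,\hat\rho(\mathbf r/r_e)$, with a fixed shape $\hat\rho$. The light profile, the orbital anisotropy and the aperture are also fixed in units of $r_e$. We write $\rho_e=\Upsilon I_e/r_e$, where the constant $\Upsilon$ is proportional to the mass-to-light ratio. A dark halo may be included in $\hat\rho$.

In Newtonian gravity $\sigma_0^2=kG\rho_er_e^2$, with $k$ fixed by the structure. In any other theory we define
\begin{equation}
\sigma_0^2=kG\rho_er_e^2\,F(r_e,\rho_e),\qquad
s=\frac{\partial\ln F}{\partial\ln r_e},\qquad t=\frac{\partial\ln F}{\partial\ln\rho_e}.
\label{F}
\end{equation}
Differentiation gives $(1+s-t)\,d\ln r_e=2\,d\ln\sigma_0-(1+t)\,d\ln I_e$. Comparing with Eq.~\eqref{FP}, we find
\begin{equation}
s=\frac{2(1-a-b)}{a},\qquad t=-\frac{a+2b}{a}.
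\label{st}
\end{equation}
Since the observed $a$ is positive, $s\le0$ is equivalent to $a+b\ge1$.

We use two definitions of $\sigma_0$.

(A) \emph{Aperture dispersion of a spherical galaxy.} Here $\rho(r)\ge0$ is non-increasing, has finite mass, and has at most a cusp shallower than $r^{-2}$. Let $\ell(r)$ be the luminosity density and $\beta(r)\le1$ the anisotropy. The Jeans equation \cite{BT} gives
\begin{equation}
\ell\sigma_r^2(r)=\frac1{E(r)}\int_r^\infty E\,\ell\,g_{\rm tot}\,dr',\qquad E(r)=\exp\int^r\frac{2\beta}{r'}\,dr' .
\end{equation}
At an angle $\theta$ from the line of sight, the projected second moment is $\sigma_r^2(1-\beta\sin^2\theta)$, and the last factor is non-negative. Averaging over the light in any aperture therefore gives
\begin{equation}
\sigma_0^2=r_e\int_0^\infty K(x)\,g_{\rm tot}(r_ex)\,dx,\qquad K\ge0 .
\label{kernel}
\end{equation}
The kernel $K$ is the same for the whole family, and only its sign will matter.

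(B) \emph{Global dispersion of a galaxy of any shape.} Here $3\sigma_0^2$ is the mass-weighted mean square velocity, including rotation. For total mass $M$, the virial theorem gives
\begin{equation}
3M\sigma_0^2=\int\rho\;\mathbf r\cdot\nabla\Phi\,d^3r .
\label{vir}
\end{equation}

\subsection{Velocity dispersion of spherical galaxies with screening}

Consider case (A), and two galaxies with the same $\rho_e$ and effective radii $r_1\le r_2$. In the variable $x=r/r_i$ they have the same density $\rho(x)$. For each contribution to Eq.~\eqref{gtot}, put $u_i(x)=g(r_ix)/r_i$. The Newtonian contribution has $u_1=u_2$. We show that every other contribution has $u_2\le u_1$.

For a field of type I, Eq.~\eqref{typeI} becomes
\begin{equation}
j_i=x^2\mu\Big(r_i|u_i|,\frac{|u_i|}{x}\Big)u_i,\qquad
\frac{dj_i}{dx}=4\pi Gx^2[\rho-q(\varphi_i)],\qquad
\frac{d\varphi_i}{dx}=-r_i^2u_i ,
\label{sys}
\end{equation}
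with $j_i(0)=0$. If $q\equiv0$, then $j_1=j_2\ge0$ and the first two steps below are not needed.

\emph{Step 1: $j_i\ge0$, and hence $u_i\ge0$.} Suppose that $j_i<0$ on a maximal interval $(x_-,x_+)$, so that $j_i(x_-)=0$. On this interval $\varphi_i$ increases, so $S=\rho-q(\varphi_i)$ is non-increasing. If $S(x)\ge0$ at some point of the interval, then $S\ge0$ on $(x_-,x)$, which gives $j_i(x)\ge0$. Thus $S<0$ throughout. Then $j_i$ decreases, and $x_+=\infty$. But a negative, non-increasing $S$ cannot tend to zero at infinity, as the boundary condition requires.

\emph{Step 2: $j_2\le j_1$.} Suppose that $\Delta=j_2-j_1>0$ on a maximal interval $(x_-,x_+)$, so that $\Delta(x_-)=0$. On this interval $r_2^2u_2>r_1^2u_1$. Otherwise, since $u_i\ge0$ and $r_1\le r_2$, we would have both $r_2u_2\le r_1u_1$ and $u_2\le u_1$, and the monotonicity of $\mu$ would give $j_2\le j_1$. It follows that $\varphi_2-\varphi_1$ is strictly decreasing there. Moreover,
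\begin{equation}
\frac{d\Delta}{dx}=-4\pi Gx^2\,[q(\varphi_2)-q(\varphi_1)] .
\end{equation}
If $\varphi_2\ge\varphi_1$ at some $x$ in the interval, the same holds on $(x_-,x)$, which gives $\Delta(x)\le0$. Thus $\varphi_2<\varphi_1$ throughout. Then $\Delta$ is non-decreasing, and $x_+=\infty$. The difference $\varphi_2-\varphi_1$ is then negative and decreasing, which contradicts $\varphi_1,\varphi_2\to0$.

\emph{Step 3: $u_2\le u_1$.} If $u_2>u_1\ge0$ at some point, both arguments of $\mu$ are larger for the second galaxy. This gives $j_2>j_1$, contrary to Step 2.

For a field of type II, Eq.~\eqref{typeII} becomes $-\nabla_x^2\phi_i=4\pi Gr_i^2B(\phi_i)\rho$. On the open set where $\phi_1>\phi_2$ we have $r_1^2B(\phi_1)\le r_2^2B(\phi_2)$, so $\phi_1-\phi_2$ is subharmonic there. It vanishes on the boundary of the set and at infinity, so the set is empty by the maximum principle. Hence $B(\phi_2)\le B(\phi_1)$ everywhere. Since
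\begin{equation}
u_i(x)=\frac{4\pi G}{x^2}\,B(\phi_i(x))\int_0^xB(\phi_i)\,\rho\,y^2\,dy ,
\end{equation}
we again obtain $u_2\le u_1$.

By Eqs.~\eqref{gtot} and \eqref{kernel}, $\sigma_0^2/r_e^2$ is a non-negative combination of the functions $u$. Therefore $F(r_2,\rho_e)\le F(r_1,\rho_e)$. For every theory built from fields of types I and II, and every family in case (A),
\begin{equation}
\boxed{\,s\le0,\qquad\text{that is,}\qquad a+b\ge1\,}
\label{main}
\end{equation}
The constant $1$ cannot be improved. For pure Vainshtein screening $r_i$ drops out of the equations for $u_i$, so $a+b=1$ exactly. For MOND, $F$ depends only on $\rho_er_e$, so $s=t$, and we recover the value $a=2$ of \cite{Cardone}.

\subsection{Galaxies of arbitrary shape with chameleon screening}

We now drop spherical symmetry and consider case (B) for Eq.~\eqref{cham}, with $\alpha>0$. Let $\rho\ge0$ be smooth and of compact support. Let $q$ be smooth and convex, with $q(0)=0$ and $q'(0)>0$, and let it grow without bound on its domain. Put $U(\varphi)=\int_0^\varphi q$. We assume that, for some constant $\rho_*>0$,
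\begin{equation}
\frac{3q^2}{q'}-4U\le\rho_*\varphi\qquad(\varphi\ge0).
\label{hyp}
\end{equation}
This condition is checked below for Hu--Sawicki gravity.

The maximum principle gives $0\le\varphi\le\alpha|\Phi_N|$ and $q(\varphi)\le\max\rho$. Since $q'\ge q'(0)>0$, the linearized field operator is invertible. Thus $\varphi$ depends differentiably on parameters, and both $\varphi$ and its variations decay exponentially. In particular, no boundary terms arise below, and $\int q(\varphi)=M$.

Write $\epsilon=1/(4\pi G\alpha)$. Eq.~\eqref{vir} reads $3M\sigma_0^2=W_N+W$. The Newtonian part $W_N=GM^2/r_g$ defines the gravitational radius $r_g$. Substituting $\rho=-\epsilon\nabla^2\varphi+q$ and integrating by parts, as in Derrick's identity \cite{Derrick}, we get
\begin{equation}
W=-\int\rho\;\mathbf r\cdot\nabla\varphi=\int\Big(\frac\epsilon2|\nabla\varphi|^2+3U\Big)\ge0 .
\end{equation}

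Enlarge the galaxy by a factor $\tau$ at fixed density, and write its field as $\varphi_\tau(\tau\mathbf r)=\tau^2\psi(\mathbf r)$. Then $W_N\propto\tau^5$, and
\begin{equation}
-\epsilon\nabla^2\psi+q(\tau^2\psi)=\rho,\qquad
\frac{W_\tau}{\tau^5}=\int\Big(\frac\epsilon2|\nabla\psi|^2+\frac{3}{\tau^2}U(\tau^2\psi)\Big).
\label{scaled}
\end{equation}
At $\tau=1$, put $v=-\frac12\partial_\tau\psi$ and $z=\varphi-v$. The first equation gives $-\epsilon\nabla^2v=q'z$. Hence
\begin{equation}
\epsilon\int\nabla\varphi\cdot\nabla v=\int q'\varphi z=\int\big(\epsilon|\nabla v|^2+q'z^2\big).
\end{equation}
We differentiate the second equation in \eqref{scaled} and complete the square:
\begin{align}
\frac{d}{d\tau}\frac{W_\tau}{\tau^5}\bigg|_{\tau=1}
&=-2\int\big(\epsilon\nabla\varphi\cdot\nabla v-3qz+3U\big)\nonumber\\
&=-2\int\Big[\epsilon|\nabla v|^2+q'\Big(z-\frac{3q}{2q'}\Big)^2\Big]+\frac32\int\Big(\frac{3q^2}{q'}-4U\Big).
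\label{ident}
\end{align}
The first term is non-positive. For the second, note that a convex $q$ lies above its tangent at $\varphi$. This gives $q\le\varphi q'$ and $U\ge q^2/2q'$, so
\begin{equation}
\frac{3q^2}{q'}-4U\le\frac{q^2}{q'}\le\varphi q .
\label{conv}
\end{equation}
Together with \eqref{hyp}, this bounds the last integrand in \eqref{ident} by $\varphi\,\omega$, where $\omega=\min(q,\rho_*)$.

The density $\omega$ is at most $\rho_*$ and has mass at most $M$. Its Newtonian potential is therefore nowhere deeper than at the center of a uniform ball of density $\rho_*$ and mass $M$. That depth is $3GM/2r_*$, with $r_*=(3M/4\pi\rho_*)^{1/3}$. By the symmetry of the Newtonian interaction,
\begin{equation}
\int\varphi\,\omega\le\alpha\int|\Phi_N|\,\omega\le\frac{3\alpha GM^2}{2r_*}.
\end{equation}
The slope $s$ is the left side of \eqref{ident} divided by $W_N+W\ge GM^2/r_g$. For a galaxy of any shape we conclude that
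\begin{equation}
\boxed{\,s\le\frac{9\alpha}{4}\Big(\frac{\rho_*}{\rho_g}\Big)^{1/3},\qquad\rho_g=\frac{3M}{4\pi r_g^3}\,}
\label{shape}
\end{equation}

The Hu--Sawicki model \cite{HS}, in its usual form $f'-1=-|f_{R0}|(\bar R/R)^{n+1}$ with background curvature $\bar R$ and $n>0$, has
\begin{equation}
q=\rho_*(y^{-p}-1),\qquad y=1-\frac{\varphi}{\varphi_*},\qquad p=\frac1{n+1},\qquad\varphi_*=\frac{|f_{R0}|}2,\qquad\rho_*=\frac{\bar R}{8\pi G}.
\end{equation}
This $q$ is convex. The concavity of $y^p$ gives $1-y^p\le py^{p-1}(1-y)$, so
\begin{equation}
\frac{q^2}{q'}=\frac{\rho_*\varphi_*}{p}\,y^{1-p}(1-y^p)^2\le\rho_*\varphi .
\end{equation}
By \eqref{conv}, condition \eqref{hyp} holds for all $n$ and $f_{R0}$.

For $\Omega_m=0.3$ and $H_0=70$ km s$^{-1}$ Mpc$^{-1}$, $\rho_*$ is $3.1$ times the critical density, or about $420\,M_\odot\,{\rm kpc}^{-3}$. A galaxy with $M=10^{11}M_\odot$ and $r_g=10$ kpc has $\rho_g=2.4\times10^7M_\odot\,{\rm kpc}^{-3}$. Eq.~\eqref{shape} then gives $s\le0.02$.

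\subsection{Velocity dispersion with Yukawa-like corrections}

We now allow any pair force $Gmm'\gamma(r)/r^2$, including repulsive corrections. In case (B), symmetrizing Eq.~\eqref{vir} gives
\begin{equation}
3M\sigma_0^2=\frac G2\iint\frac{\rho(\mathbf r)\rho(\mathbf r')}{|\mathbf r-\mathbf r'|}\,\gamma(|\mathbf r-\mathbf r'|)\,d^3r\,d^3r' .
\end{equation}
In case (A), the inward acceleration is
\begin{equation}
g_{\rm tot}(r)=G\int_0^\infty d\zeta\,\gamma(\zeta)\int d\Omega_{\mathbf n}\,(\hat{\mathbf r}\cdot\mathbf n)\,\rho(|\mathbf r-\zeta\mathbf n|).
\end{equation}
The angular integral is non-negative: of two opposite directions $\pm\mathbf n$, the one with $\hat{\mathbf r}\cdot\mathbf n>0$ samples the smaller radius, and hence the larger density. We insert this into Eq.~\eqref{kernel}. In both cases, $\sigma_0^2$ is then a positive linear functional of $\gamma$. Dividing by its value for $\gamma=1$, we obtain
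\begin{equation}
F=\int_0^\infty\gamma(r_e\xi)\,d\nu(\xi),
\label{avg}
\end{equation}
where the probability measure $\nu$ depends only on the structure. Eq.~\eqref{old} corresponds to the special choice of $\nu$ concentrated at $\xi=1$.

Since $F$ does not depend on $\rho_e$, we have $t=0$. Every linear theory therefore satisfies
\begin{equation}
a=-2b=\frac{2}{1+s},\qquad s=\frac{\int(r\gamma')(r_e\xi)\,d\nu}{\int\gamma(r_e\xi)\,d\nu}.
\label{line}
\end{equation}
In particular, if $\gamma>0$ and $r\gamma'\le\eta\gamma$ at all $r$, then $s\le\eta$. The same holds with both inequalities for $\eta$ reversed.

For the law \eqref{gamma}, let $A_-$ be the sum of $|\alpha_i|$ over the negative $\alpha_i$, and $A_+$ the sum of the positive ones. Assume $A_-<1$, so that $\gamma>0$. Then
\begin{equation}
\eta\gamma-r\gamma'=\eta+\sum_i\alpha_iP_\eta(\lambda_ir),\qquad P_\eta(y)=[y^2+\eta(1+y)]e^{-y}.
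\label{P}
\end{equation}
We have $P_\eta'=y(2-\eta-y)e^{-y}$. For $\eta<2$, the maximum of $P_\eta$ on $y\ge0$ is thus $(4-\eta)e^{\eta-2}$, attained at $y=2-\eta$. Define
\begin{equation}
\mathcal A(\eta)=\frac{\eta\,e^{2-\eta}}{4-\eta},\qquad
\mathcal A'(\eta)=\frac{(2-\eta)^2e^{2-\eta}}{(4-\eta)^2}.
\end{equation}
This function increases from $-\infty$ to $1$ as $\eta$ runs from $-\infty$ to $2$.

First choose $\eta\ge0$ with $\mathcal A(\eta)=A_-$. Then $P_\eta\ge0$, and \eqref{P} is at least $\eta-A_-(4-\eta)e^{\eta-2}=0$. Hence $s\le\eta$. Next suppose that all $\alpha_i\ge0$, and choose $\eta\le0$ with $\mathcal A(\eta)=-A_+$. Then \eqref{P} is at most $\eta+A_+(4-\eta)e^{\eta-2}=0$. Hence $s\ge\eta$.

For any number of Yukawa terms with any ranges, in both cases (A) and (B), we have shown that
\begin{equation}
\boxed{\,\frac{s\,e^{2-s}}{4-s}\le A_-,\qquad\text{and}\qquad\frac{s\,e^{2-s}}{4-s}\ge-A_+\ \ \text{if }A_-=0\,}
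\label{sharp}
\end{equation}
with $s<2$. Both bounds are optimal in case (A). They are approached by a single Yukawa term acting on a thin shell of stars at $\lambda r=2-s$ around a compact mass, since $\nu$ then concentrates at one point.

\subsection{From local slopes to the fitted plane}

Real galaxies differ in structure, and a fit covers a finite range of sizes. Put $X=\log r_e$ and $Y=\log(I_e/r_e)$, and let $Z$ denote the structure together with $\Upsilon$. We make two assumptions:
\begin{enumerate}
\item At given $Y$, the structure $Z$ is independent of $X$. It may have any scatter and any dependence on $Y$.
\item The conditional mean $\mathbb E[X|Y]$ is affine in $Y$, as it is in the usual Gaussian description of the FP.
\end{enumerate}
The first assumption expresses the hypothesis that gravity alone is responsible for $s$.

Regress $\log\sigma_0$ on $\log r_e$ and $\log I_e$. This is the \emph{inverse fit}. Let $\hat s$ be the value obtained from its coefficients by Eq.~\eqref{st}. Equivalently, $\hat s$ is the coefficient of $X$ in the regression of
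\begin{equation}
V(X,Y,Z)=\log\frac{\sigma_0^2}{I_er_e}=\log(kG\Upsilon F)
\end{equation}
on $X$ and $Y$. By the second assumption, $\hat s=\mathbb E[\tilde XV]/\mathbb E[\tilde X^2]$, with $\tilde X=X-\mathbb E[X|Y]$. Let $X'$ be an independent copy of $X$ at given $(Y,Z)$. By the first assumption,
\begin{equation}
\hat s=\frac{\mathbb E\big[(X-X')\,\big(V(X,Y,Z)-V(X',Y,Z)\big)\big]}{\mathbb E[(X-X')^2]} .
\label{fit}
\end{equation}
This is a standard representation of a regression coefficient as a positively weighted mean of slopes \cite{Yitzhaki}. Each slope is taken at fixed density and structure. Therefore \eqref{main} and \eqref{sharp} hold for the fitted coefficients, and \eqref{shape} holds with its right side averaged over the sample.

\section{Constraining the theories with the observed plane}

Table~\ref{tab1} collects the predictions. For linearized $f(R)$ gravity, $\alpha=1/3$ and Eq.~\eqref{sharp} gives $-0.160\le s\le0$.

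The models $R+\sum_ka_kR\Box^kR$ need a separate argument, because their $\alpha_i$ alternate in sign. For distinct real ranges $l_i$, the Fourier transform of the potential is the Newtonian one multiplied by $\frac43-\frac13\prod_i(1+l_i^2k^2)^{-1}$ \cite{HD}. The product is the transform of a convolution of normalized Yukawa kernels, which is a spherical probability density. If $m(r)$ is its weight inside radius $r$, then $\gamma=\frac43-\frac13m(r)$. This is decreasing, so $s\le0$ by Eq.~\eqref{line}.

The remaining models of \cite{CBBJ} contain a term with $\alpha=-4/3$, besides scalar terms of total strength $1/3$. When the latter are attractive, $\gamma\le\frac43[1-h(\lambda r)]\le\frac23(\lambda r)^2$. A galactic range $\lambda^{-1}$ would then remove the inverse-square attraction in the Solar System.

\begin{table}[ht]
\centering
\begin{tabular}{lll}
\hline
Theory & Restriction & Case\\
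\hline
$f(R)$, linearized & $a=-2b$, $\ 2\le a<2.39$ & A, B\\
$R+\sum_ka_kR\Box^kR$, real ranges & $a=-2b$, $\ a\ge2$ & A, B\\
Yukawa terms with $A_-<1$ & $a=-2b$, $\ \mathcal A(s)\le A_-$ & A, B\\
Nonlinear $f(R)$ with $f''>0$, chameleons & $a+b\ge1$ & A\\
Hu--Sawicki, any $n$ and $f_{R0}$ & $s\le\frac34(\rho_*/\rho_g)^{1/3}$ & B\\
K-mouflage, MOND & $a=2$, $\ b\ge-1$ & A\\
Galileons & $a+b=1$ & A\\
Any combination of types I and II & $a+b\ge1$ & A\\
\hline
\end{tabular}
\caption{Restrictions on the FP of homologous galaxies, for $a>0$. Case A is a spherical galaxy seen through any aperture. Case B is the global dispersion of a galaxy of any shape.}
\label{tab1}
\end{table}

We compare these predictions with the $r$-band fits of Sheth and Bernardi \cite{SB} to about $40\,000$ SDSS early-type galaxies, listed in Table~\ref{tab2}. All four fits have $a+b<1$. The inverse fit is the one to which Eq.~\eqref{fit} applies, and it is also the closest to the bound.

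\begin{table}[ht]
\centering
\begin{tabular}{lccccc}
\hline
Fit & $a$ & $b$ & $a+b$ & $s$ & $\mathcal A(s)$\\
\hline
Inverse & $1.606\pm0.023$ & $-0.792\pm0.010$ & 0.81 & 0.23 & 0.36\\
Orthogonal & $1.434\pm0.015$ & $-0.787\pm0.010$ & 0.65 & 0.49 & 0.63\\
Direct & $1.167\pm0.014$ & $-0.757\pm0.009$ & 0.41 & 1.01 & 0.91\\
Surface brightness & $1.219\pm0.017$ & $-1.028\pm0.009$ & 0.19 & 1.33 & 0.97\\
\hline
\end{tabular}
\caption{FP coefficients and statistical errors from Table 1 of \cite{SB}, with the quantities derived here.}
\label{tab2}
\end{table}

Adding the statistical errors linearly, to allow for any correlation, we find
\begin{equation}
\hat s=0.23\pm0.04 .
\end{equation}
Hyde and Bernardi \cite{HB} estimate systematic errors for this sample of about $0.05$ in both $a$ and $b$, in our convention. Adding these in quadrature widens the error to $0.10$. The violation of \eqref{main} is thus about five times the statistical error, and about twice the total error.

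No theory of type I or II can produce this tilt. Any such modification leaves at least as much to be explained as Newtonian gravity does. For Yukawa-like corrections, Eq.~\eqref{sharp} gives the necessary condition
\begin{equation}
A_-\ge0.36
\end{equation}
at the central value, independently of the ranges and of the density profile. Lowering $\hat s$ by the statistical error gives $0.30$, and lowering it by the total error gives $0.22$. By comparison, the window $|\alpha|\le0.1$ of \cite{CBBJ} yields $s\le0.057$, a quarter of the measured value. An attractive term yields the wrong sign for every $w$. A repulsion of the required size cannot come from scalar or tensor exchange without a ghost \cite{ZN}.

The test can be repeated after known astrophysical trends are removed. Bernardi et al.\ \cite{B20} correct for the stellar mass-to-light ratio and the S\'ersic index. For slow rotators, their orthogonal fit gives $a=2.012\pm0.056$ and $b=-0.744\pm0.029$. This plane satisfies \eqref{main}. However, it has $a+2b=0.52\pm0.11$, whereas Eq.~\eqref{line} requires zero for every linear theory, whatever the signs of its Yukawa terms. This comparison is only indicative, because the fit is not an inverse one and includes an axis-ratio term. The coefficients $(1.62,-0.64)$, quoted without errors in \cite{CBBJ}, give $a+b=0.98$ and $a+2b=0.34$. They too lie off the line $a=-2b$.

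\section{Discussion and conclusions}

We have replaced the one-radius estimate \eqref{old} by exact restrictions on the coefficients of the FP. The main one is the sign rule $a+b\ge1$. It holds for screening by the potential, by the acceleration, by the density, or by any combination of them. It requires no solution of the nonlinear field equations, and no knowledge of the profile, anisotropy or aperture. For Hu--Sawicki gravity we have extended it to arbitrary shapes, with an explicit small error. For Yukawa-like corrections we have found the optimal relation between the tilt and the strength of the correction.

The observed luminosity plane lies on the forbidden side of the sign rule. Its tilt must therefore come from stellar populations, galaxy structure or dark matter, unless gravity has a large repulsive correction or lies outside the classes considered here.

These results concern gravity as the origin of the tilt. They do not exclude an extra field whose effect is outweighed by trends of structure or mass-to-light ratio with size. On the theoretical side, we have not treated symmetrons whose self-interaction matters inside the galaxy, or anisotropic external fields. For non-spherical galaxies, our nonlinear bound covers only the chameleon equation.

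The observational comparison is limited by systematic errors in the published coefficients. An inverse fit of the plane built from stellar or lensing masses would remove much of the astrophysical freedom, and the bounds in Table~\ref{tab1} could be applied to it directly.

\end{document}
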